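\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\Uq}{U_{\q}(\slt)}
\newcommand{\Uh}{\widehat{U}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\Lc}{\mathscr{L}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\BBN}{\mathcal{BBN}_{\q}(\A)}
\newcommand{\two}{\underline{2}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Bx}{\mathrm{Box}}
\newcommand{\Cups}{\mathrm{Cup}}
\newcommand{\Caps}{\mathrm{Cap}}
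\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\lk}{lk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A quantum group action on the quantum annular spectrum]{A quantum group action on the quantum annular Khovanov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akhmechet, Krushkal and Willis refined the quantum annular homology of a link to a $\Z/r\Z$-equivariant spectrum, and conjectured that the action of $\Uq$ lifts to it. We prove this conjecture. We construct an $E_1$-ring spectrum $\UU$ whose $\pi_0$ is a completion of Lusztig's integral form of $\Uq$, and we make the quantum annular spectrum an equivariant $\UU$-module. This module is a link invariant, and it is functorial under link cobordisms up to sign and the group action. Passing to the quotient gives the $\slt$ relations on the annular Khovanov spectrum.
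\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Khovanov homology \cite{Kh} is the cohomology of a spectrum. This was shown by Lipshitz and Sarkar \cite{LS} and by Hu, Kriz and Kriz \cite{HKK}. Lawson, Lipshitz and Sarkar \cite{LLS1} recast both constructions in terms of the Burnside category, where a matrix of nonnegative integers is replaced by a matrix of finite sets. Operators that commute with the differential only because of cancellations are harder to lift, as are the relations between them. This paper lifts a family of such operators, together with all their relations.

\subsection{Annular homology and its refinements}
Let $\A=S^1\times I$, and let $L$ be an oriented link in $\A\times I$. Grigsby, Licata and Wehrli \cite{GLW} found an action of $\slt$ on the annular Khovanov homology \cite{APS} of $L$. Beliakova, Putyra and Wehrli \cite{BPW} deformed this theory to the \emph{quantum annular homology} $Kh_{\A_\q}(L)$, defined over $\kk=\Z[\q,\q^{-1}]$. It is a $\Uq$-module, and link cobordisms induce module maps which are well defined up to $\pm\q^m$.

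Put $G_r=\Z/r\Z$ for $1\le r<\infty$, put $G_\infty=\Z$, and regard $\kk_r=\Z[G_r]$ as a quotient of $\kk$. The main theorem of Akhmechet, Krushkal and Willis \cite[Theorem 1.1]{AKW} provides, for $2\le r<\infty$, a naive $G_r$-spectrum $\X^r_{\A_\q}(L)$ whose cohomology is $Kh_{\A_\q}(L;\kk_r)$ as a $\kk_r$-module. Its quotient by $G_r$ is the annular Khovanov spectrum $\X_\A(L)$. These authors lifted the generator $K$ of $\Uq$, and conjectured that the other generators and the relations lift as well \cite[Conjecture 1.4 and Section 8]{AKW}.

In \cite{AKW2} they lifted each of $E,F,H\in\slt$ to a self-map of $\X_\A(L)$, leaving open the relations and the quantum case. Cantero-Mor\'an, Garc\'ia-Rodrigo and Silvero \cite{CGS} constructed a spectrum for $r=\infty$. Akhmechet, Gerhardt and Willis \cite{AGW} identified $\X^r_{\A_\q}(L)$ with a quantum topological Hochschild homology spectrum. They noted that the $\slt$ relations were still unverified, and asked whether their spectrum carries an action of $\Uq$.

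\subsection{Module spectra for annular links}
Let $E^{(a)},F^{(b)}$ be the divided powers and $1_j$ the projection to weight $j$. The completion of Lusztig's integral form that we use is
\[
\Uh=\prod_{0\le a,b\le j}\kk\cdot F^{(b)}1_jE^{(a)};
\]
see Section \ref{sec:TL}. It contains all divided powers and weight projections, and $\Uq$ acts on quantum annular homology through a homomorphism $\Uq\to\Uh$.

\begin{theorem}\label{thm:main}
There is a connective $E_1$-ring spectrum $\UU$ with $\pi_0\UU=\Uh$, and for every oriented annular link $L$ and $1\le r\le\infty$ there is a right $\UU$-module $\X^r(L)$ with an action of $G_r$, such that the following hold.
\begin{enumerate}
\item For $2\le r<\infty$ the underlying $G_r$-spectrum is $\X^r_{\A_\q}(L)$. For $r=1$ it is $\X_\A(L)$.
\item The cohomology of $\X^r(L)$ is isomorphic to $Kh_{\A_\q}(L;\kk_r)$ as a $\Uh$-module, and hence as a $\Uq$-module. The element $\q^{-1}\in\Uh$ acts on $\X^r(L)$ as the generator of $G_r$.
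\item Up to equivariant equivalence of $\UU$-modules, $\X^r(L)$ is an invariant of $L$.
\end{enumerate}
\end{theorem}

For $r=\infty$ cohomology is taken with compact supports. As usual $g\in G_r$ acts on cohomology by $(g^{-1})^*$, so the generator acts there by $\q$.

Theorem \ref{thm:main} proves \cite[Conjecture 1.4]{AKW}. The generators $E,F,K^{\pm1}$ act by equivariant maps, the relations of $\Uq$ hold up to equivariant homotopy, and the module structure supplies higher homotopies of all orders. By \cite[Theorems 1.1 and 1.2]{AGW}, it also answers the question of \cite{AGW} for finite cyclic groups. One cannot replace $\UU$ by the Eilenberg--MacLane spectrum of a ring: the spectrum of an unknot is a wedge of spheres, which is not an $H\Z$-module.

The second result lifts the functoriality of quantum annular homology.

\begin{theorem}\label{thm:functor}
An oriented cobordism $W\subset\A\times I\times[0,1]$ between links with diagrams $D_0$ and $D_1$ induces an equivariant map of $\UU$-modules
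\[
\varphi_W\colon\X^r(D_1)\to\X^r(D_0).
\]
Up to homotopy of such maps and a factor $\pm\q^m$, it depends only on the isotopy class of $W$ rel boundary, respects composition, and induces the map $W_*$ of \cite{BPW}.
\end{theorem}

The ambiguity is the same as on homology. Maps of spectra associated to a chosen movie of $W$ were defined in \cite[Theorem 6.1]{AKW}, where isotopy invariance was left as a conjecture.

\subsection{Consequences and methods}
Write $\X^{r;j,k}(L)$ for the wedge summand in quantum degree $j$ and annular degree $k$.

\begin{corollary}\label{cor:main}
Let $L$ be an oriented annular link.
\begin{enumerate}
\item The action of $\slt$ on annular Khovanov homology lifts to self-maps of $\X_\A(L)$ which satisfy the relations of a right action of $\slt$ up to homotopy.
\item There is an equivariant equivalence $\X^{r;j,k}(L)\simeq\X^{r;j,-k}(L)$.
\item Suppose that a diagram of $L$ meets an arc $\{*\}\times I$ transversely in $N$ points. After inverting the quantum factorial $[N]!$, the spectrum $\X^{r;j,k+2}(L)$ is a wedge summand of $\X^{r;j,k}(L)$ for every $k\ge0$.
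\end{enumerate}
\end{corollary}

To prove Theorem \ref{thm:main} we factor the Burnside functor of \cite{AKW} through a Burnside version $\T$ of the Temperley--Lieb category. The spectrum of every link is then obtained by applying one fixed functor $\VV\colon\T^\op\to\Sp$ to a cube in $\T$. We define $\UU$ to be the endomorphism spectrum of $\VV$, so that it acts by construction. Its homotopy groups are computed by showing that certain Ext groups vanish.

Several ingredients are adapted from earlier work. The Ext computation is a standard argument about tilting modules, and the description of $\Uh$ is a form of integral Schur--Weyl duality; compare \cite{DPS}. The two-element set attached to a surface of genus one comes from \cite{HKK} and \cite{LLS1,LLS2}. The dot-sliding argument in Lemma \ref{lem:neck} extends \cite[Proposition 2.20]{AKW}, and a quantum Burnside functor on annular cobordisms appears in \cite{AGW}. The proof of Theorem \ref{thm:functor} follows the local strategy of \cite{BN,Kh2}, which was carried out for spectra of links in $\R^3$ in \cite{LLS3}.

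We do not compare our maps $E,F$ with those of \cite{AKW2}, our Reidemeister equivalences with those of \cite{AKW}, or $\X^\infty$ with the spectra of \cite{CGS,AGW}.

\section{The Quantum Annular TQFT and the Temperley--Lieb Category}

\subsection{The tensor representation}\label{sec:TL}
Let $\Diag(m,n)$ be the set of crossingless matchings of $m$ bottom points and $n$ top points. The $\kk$-linear category $TL$ has objects $m\ge0$, and $TL(m,n)$ has basis $\Diag(m,n)$. A closed loop evaluates to $\q+\q^{-1}$. For $0\le N\le\infty$, let $TL_N$ be the full subcategory on the objects $m\le N$.

Define a monoidal functor $V$ from $TL$ to $\kk$-modules by $V(m)=(\kk v_+\oplus\kk v_-)^{\otimes m}$ and
\begin{equation}\label{eq:V}
\cap\colon\ v_+v_-\mapsto\q,\quad v_-v_+\mapsto1,\quad v_\pm v_\pm\mapsto0;
\qquad
\cup\colon\ 1\mapsto v_+v_-+\q^{-1}v_-v_+ .
\end{equation}
The algebra $\Uq$ acts on $V(m)$, commuting with $TL$ \cite[Appendix A.1]{BPW}. On the $i$-th factor,
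\[
Kv_\pm=\q^{\pm1}v_\pm,\quad Ev_-=(-1)^{i-1}v_+,\quad Fv_+=(-1)^{i-1}v_-,\quad Ev_+=Fv_-=0,
\]
and the coproduct is $\Delta K=K\otimes K$, $\Delta E=E\otimes K+1\otimes E$, $\Delta F=F\otimes1+K^{-1}\otimes F$. The divided power $E^{(a)}=E^a/[a]!$ sends a word to the sum, with unit coefficients, of all words obtained by changing $a$ letters $v_-$ to $v_+$. The operator $F^{(a)}$ is described symmetrically. Let $1_j$ be the projection onto the words with $\#v_+-\#v_-=j$.

Set $\Uh_N=\End_{TL_N}(V)$ and $\Uh=\Uh_\infty$. These rings contain the operators just listed. Let $V^\vee=\Hom_\kk(V,\kk)$, a module over $TL^\op$.

\begin{proposition}\label{prop:ext}
Let $\pi$ be an abelian group and $0\le N\le\infty$.
\begin{enumerate}
\item For $s>0$, both $\Ext^s_{TL_N}(V,V\otimes_\Z\pi)$ and $\Ext^s_{TL_N^\op}(V^\vee,V^\vee\otimes_\Z\pi)$ vanish.
\item $\displaystyle\Hom_{TL_N}(V,V\otimes_\Z\pi)=\prod_{0\le a,b\le j\le N}(\kk\otimes_\Z\pi)\cdot F^{(b)}1_jE^{(a)}$.
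\end{enumerate}
\end{proposition}

\begin{proof}
Reflection identifies $TL^\op$ with $TL$ and turns $V^\vee$ into a functor of the form \eqref{eq:V} with different unit coefficients. The proof of (1) uses only that the coefficients are units, so we treat $V$. Put $V'=V\otimes_\Z\pi$.

Let $\Cups(j,m)\subset\Diag(j,m)$ and $\Caps(m,j)\subset\Diag(m,j)$ consist of the diagrams with $j$ through strands. Every diagram factors uniquely as a cap diagram followed by a cup diagram. Let $W_j\subset V(j)$ be spanned by the words $\omega_{j,a}=v_-^av_+^{j-a}$, and let $p_j\colon V(j)\to W_j$ be the coordinate projection.

Read $v_+$ as an opening bracket and $v_-$ as a closing bracket. Matching brackets gives a bijection between words of length $m$ and pairs $(c,\omega_{j,a})$ with $c\in\Cups(j,m)$. The vector $c(\omega_{j,a})$ is a unit times the corresponding word, plus words that are lexicographically smaller for $v_-<v_+$. This triangularity, and its transposed version, give isomorphisms
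\begin{equation}\label{eq:bases}
\bigoplus_j\kk[\Cups(j,m)]\otimes W_j\xrightarrow{\ \cong\ }V(m)\xrightarrow{\ \cong\ }\prod_j\mathrm{Map}(\Caps(m,j),W_j),
\end{equation}
where the second map sends $v$ to the functions $c\mapsto p_j(cv)$.

Cap diagrams form a subcategory $\Caps$. Restriction of modules to $\Caps$ has a left adjoint, which by unique factorization sends $M$ to $m\mapsto\bigoplus_j\kk[\Cups(j,m)]\otimes M(j)$. This adjoint is exact. Let $\Delta_j$ be its value on the $\Caps$-module $S_j$ which is $\kk$ at $j$ and zero elsewhere.

The functor $M\mapsto\mathrm{Map}(\Caps(-,i),M)$ is exact and right adjoint to evaluation at $i$. By the second isomorphism in \eqref{eq:bases}, the restriction of $V'$ to $\Caps$ is the product over $i$ of its values on $W_i\otimes\pi$. Therefore
\[
\Ext^s_{TL_N}(\Delta_j,V')=\Ext^s_{\Caps}(S_j,V')=\Ext^s_\kk(\kk,W_j\otimes\pi),
\]
which vanishes for $s>0$.

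Let $V_j\subset V$ be the submodule generated by the $V(i)$ with $i\le j$. Under the first isomorphism in \eqref{eq:bases} it corresponds to the summands of index at most $j$, so $V_j/V_{j-1}\cong\Delta_j\otimes W_j$. By induction $\Ext^s(V_j,V')=0$ for $s>0$, and there are exact sequences
\begin{equation}\label{eq:layers}
0\to\Hom_\kk(W_j,W_j\otimes\pi)\to\Hom(V_j,V')\to\Hom(V_{j-1},V')\to0 .
\end{equation}
The tower of Hom groups is surjective and $V=\bigcup V_j$, so the Milnor sequence gives (1).

In \eqref{eq:layers}, a map $f$ that vanishes on $V_{j-1}$ corresponds to $p_jf|_{W_j}$. The operator $f=F^{(b)}1_jE^{(a)}$ vanishes on $V_{j-1}$, because the weight $j$ does not occur in $V(i)$ for $i<j$. Moreover $p_jf$ sends $\omega_{j,a}$ to a unit times $\omega_{j,b}$ and kills the other $\omega_{j,a'}$. These operators therefore form a basis of $\End_\kk(W_j)$. Passing to the limit in \eqref{eq:layers} gives (2).
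\end{proof}

\subsection{Quantum annular cobordisms}\label{sec:BPW}
We recall what is needed from \cite[Section 6]{BPW}, in the form given in \cite[Sections 2.2--2.4]{AKW}. Embed $\A$ in $\R^2$. The \emph{seam} is $\mu=\{*\}\times I\subset\A$, and the \emph{membrane} is $\mu\times I$. A \emph{configuration} is a closed $1$-manifold in $\A$ transverse to $\mu$. A circle in $\A\times\R$ is \emph{trivial} if it is null-homotopic and \emph{essential} otherwise. A \emph{box} is a set $B\times[a,b]$ with $B\subset\A$ a disk. A dotted cobordism $\Sigma$ between flat tangles with $2n$ endpoints has degree $\chi(\Sigma)-n-2\,\#\mathrm{dots}$.

The $\kk$-linear category $\BBN$ of configurations and dotted cobordisms has the following properties.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} Away from the membrane, Bar-Natan's relations hold: a sphere is $0$, a dotted sphere is $1$, two dots on a sheet give $0$, and a neck is the sum of the two ways of cutting it and dotting one side. A cobordism vanishes if a dotted component contains an essential circle.
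\item\label{Q2} An isotopy rel boundary multiplies a cobordism by a power of $\q$, which is $1$ if the isotopy preserves the membrane. Pushing a box containing a cobordism $\Sigma$ through the membrane gives the factor $\q^{\pm\deg\Sigma}$, with sign determined by the direction. In particular, sliding a dot along a path $\gamma$ gives the factor $\q^{2\theta(\gamma)}$. Here $\theta$ is the algebraic intersection number with the suitably co-oriented membrane.
\item\label{Q3} The functor $S^1\times(-)\colon TL\to\BBN$ is fully faithful, and its composite with the quantum annular TQFT is $V$ \cite[Theorem 6.3]{BPW}.
\end{enumerate}

We identify $m\in TL$ with the configuration of $m$ round essential circles. For a configuration $C$, let $e(C)$ be the number of essential circles, and let $\Lambda(C)$ be the set of labelings of the trivial circles by $w_\pm$. Choose an isotopy to $C$ from a configuration whose essential circles are round and whose trivial circles miss the seam. Its trace is invertible, with inverse a power of $\q$ times its reflection \cite[Lemma 2.6]{AKW}. Capping off the trivial circles gives, for $x\in\Lambda(C)$, morphisms
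\[
\iota_x\colon e(C)\to C,\qquad \pi_x\colon C\to e(C),\qquad \pi_y\iota_x=\delta_{xy}\,\id,\qquad\sum_x\iota_x\pi_x=\id .
\]
In $\iota_x$ the disks on circles labeled $w_-$ are dotted, and in $\pi_x$ those on circles labeled $w_+$ are dotted. The TQFT thus assigns $\bigoplus_xV(e(C))$ to $C$, with the action of $\Uq$ described above. The generators used in \cite{AKW} are the images of words under the $\iota_x$.

\section{Burnside Categories and Their Modules}

This section defines the category $\T$ and proves two lifting lemmas. We regard bicategories whose $2$-morphisms are invertible as $\infty$-categories, and call pseudofunctors simply functors. We write $\Sp$ for the $\infty$-category of spectra, $\Sph$ for the sphere spectrum, and $\map$ for mapping spectra.

\subsection{The Temperley--Lieb Burnside category}

\begin{definition}
An object of $\T$ is a finite family $(m_x)_{x\in X}$ of nonnegative integers. A $1$-morphism from $(m_x)_{x\in X}$ to $(n_y)_{y\in Y}$ is a finite set $A$ in which each element $a$ has a source $x\in X$, a target $y\in Y$, a \emph{weight} $w(a)\in\Z$, and a \emph{diagram} $d(a)\in\Diag(m_x,n_y)$. A $2$-morphism is a bijection preserving these data.

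The composite $A'\circ A$ consists of triples $(a',a,\epsilon)$, where the target of $a$ is the source of $a'$ and $\epsilon$ assigns $\pm1$ to each closed loop of $d(a')\circ d(a)$. The weight of a triple is $w(a')+w(a)+\sum\epsilon$, and its diagram is obtained by erasing the loops.
\end{definition}

Under any bracketing, an element of an iterated composite is a chain of elements together with a sign on every loop of the stacked diagram. This defines the associators and proves the pentagon identity. Disjoint union is a direct sum in $\T$. We write $\q^nA$ for $A$ with all weights raised by $n$.

Let $\T_N$ be the full subcategory of families with all $m_x\le N$. Then $\B:=\T_0$ is the category of finite sets and weighted correspondences.

We lift $V$ to a functor $\Vc\colon\T\to\B$. It sends $(m_x)$ to $\coprod_x\{+,-\}^{m_x}$. It sends $A$ to the set of pairs $(a,o)$, where $o$ is an orientation of $d(a)$. The source and target of $(a,o)$ are read off at the endpoints, with $+$ meaning upward. Its weight is
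\[
w(a)+\tfrac12(\#\text{maxima}-\#\text{minima})+(\text{clockwise turning number of }o).
\]
This reproduces the exponents in \eqref{eq:V}. The sum of the last two terms is additive under stacking and invariant under isotopy, and on a loop it is $+1$ or $-1$ according as the loop is clockwise or counterclockwise. Identifying $\epsilon=+1$ with the clockwise orientation gives isomorphisms $\Vc(A'\circ A)\cong\Vc(A')\circ\Vc(A)$ compatible with the associators.

\subsection{Modules}
Call a small bicategory $\Cc$ with invertible $2$-morphisms and finite direct sums \emph{based} if each $\Cc(x,y)$, with its sum, is equivalent to the groupoid of finite sets over some set. Its \emph{linearization} $h\Cc$ is the additive category whose morphism groups are the group completions of $\pi_0\Cc(x,y)$. For example, $\T_N$ and $\T_N^\op$ are based, and $h\T_N$ is the additive closure of $TL_N$.

Let $\Mod(\Cc)$ be the stable $\infty$-category of functors $\Cc\to\Sp$ that preserve finite sums. Let $P_x\in\Mod(\Cc)$ be the objectwise group completion of $\Cc(x,-)$. We use two standard facts.
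\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} We have $\map(P_x,M)\simeq M(x)$. The spectrum $P_x(y)$ is a wedge of copies of $\Sph$, with $\pi_0=h\Cc(x,y)$. These are the Yoneda lemma and the Barratt--Priddy--Quillen theorem; see \cite{GGN,Se}.
\item\label{M2} For a presentable stable $\infty$-category $\mathscr D$, restriction along $P\colon\Cc^\op\to\Mod(\Cc)$ is an equivalence from colimit-preserving functors $\Mod(\Cc)\to\mathscr D$ to sum-preserving functors $\Cc^\op\to\mathscr D$ \cite[Proposition 5.5.8.15]{HTT}, \cite[Corollary 1.4.4.5]{HA}. The same holds for functors of several variables, by treating one variable at a time.
\end{enumerate}

\begin{lemma}\label{lem:lift}
Let $\Cc$ be based, and let $M\in\Mod(\Cc)$ take values in wedges of copies of $\Sph$. Suppose that $\Ext^s_{h\Cc}(\pi_0M,\pi_0M\otimes\pi_t\Sph)=0$ for all $s>0$ and all $t$. Then the natural map
\[
\pi_t\map(M,M)\to\Hom_{h\Cc}(\pi_0M,\pi_0M\otimes\pi_t\Sph)
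\]
is an isomorphism for every $t$.
\end{lemma}

\begin{proof}
Put $M_0=M$. Given $M_s$, choose a sum $Q_s$ of modules $P_x$ and a map $Q_s\to M_s$ that is surjective on $\pi_0$, and let $M_{s+1}$ be its fiber. Inductively, at each object this is a $\pi_0$-surjection between wedges of copies of $\Sph$, so it splits. Its fiber is connective with free homology concentrated in degree zero, and is therefore again such a wedge. It follows that $\pi_0Q_\bullet$ is a projective resolution of $\pi_0M$.

The sequence $M_0\to\Sigma M_1\to\Sigma^2M_2\to\cdots$ has colimit zero by connectivity. Applying $\map(-,M)$ and using \ref{M1} gives a conditionally convergent spectral sequence
\[
E_2^{s,t}=\Ext^s_{h\Cc}(\pi_0M,\pi_tM)\Longrightarrow\pi_{t-s}\map(M,M),
\]
where $\pi_tM=\pi_0M\otimes\pi_t\Sph$. It is concentrated on the line $s=0$. Hence it converges strongly \cite[Theorem 7.1]{Bo}, and its edge map is an isomorphism.
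\end{proof}

Let $\two^n=\{0\to1\}^n$; our arrows are opposite to those of \cite{AKW}. A functor $F\colon\two^n\to\Cc$ has a total cochain complex $\Tot F$ over $h\Cc$. Let $|F|\in\Mod(\Cc)$ be the total cofiber of the contravariant cube $P\circ F$.

By \ref{M2}, the assignment $x\mapsto h\Cc(x,-)$ extends to an exact functor $\ell$ from $\Mod(\Cc)$ to the derived category of $h\Cc$-modules. It takes $|F|$ to the complex of projectives $\Hom(\Tot F,-)$. A map $|F'|\to|F|$ therefore has a \emph{linearization}, which is a homotopy class of chain maps $\Tot F\to\Tot F'$.

\begin{lemma}\label{lem:hur}
If the cohomology of $\Hom^\bullet(\Tot F,\Tot F')$ is concentrated in degree zero, then linearization is an isomorphism
\[
\pi_0\map(|F'|,|F|)\cong H^0\Hom^\bullet(\Tot F,\Tot F').
\]
The same holds after shifting $|F|,|F'|$ and their complexes correspondingly.
\end{lemma}

\begin{proof}
The functor $\ell$ induces a natural map $H\Z\wedge\map(M',M)\to\map(\ell M',\ell M)$. By \ref{M1} it is an equivalence when $M'$ and $M$ have the form $P_x$. Both sides are exact in each variable, so it is an equivalence for shifts of $|F'|$ and $|F|$. Thus $\map(|F'|,|F|)$ is bounded below and has homology only in degree zero. Now apply the Hurewicz theorem.
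\end{proof}

\section{The Temperley--Lieb Burnside Functor}

We attach to each annular cobordism a $1$-morphism of $\T$. Section \ref{sec:states} defines the underlying set, and Section \ref{sec:weights} defines the weights and diagrams. We then treat tangles in disks, and compare the resulting cube of a link diagram with that of \cite{AKW}.

\subsection{States of a surface}\label{sec:states}
A \emph{wall} is a level plane $\R^2\times\{t\}$ or the boundary of a box. Let $\Sigma$ be a dotted cobordism in $\A\times I$ or in a box. Take finitely many disjoint walls meeting $\Sigma$ transversely in interior circles. The set $\Gamma$ of all trivial circles of intersection is called a \emph{cut system}. Deleting thin collars of these circles gives a surface $\Sigma\setminus\Gamma$.

All surfaces below arise in this way. Their boundary circles can be capped off in $\R^3$ by disjoint disks near the walls, and the trivial ones can be capped off inside $\A\times\R$. In particular these surfaces are orientable.

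For a connected surface $T$ of genus one, let $Q(z)=\lk(z,z^+)$, where $z^+$ is a normal push-off of $z\in H_1(T)$. Fix a sign $\kappa$, to be specified in Proposition \ref{prop:compare}.

\begin{lemma}\label{lem:torus}
The form $Q$ descends to $H_1(T)/H_1(\partial T)$, where $L(T):=Q^{-1}(\kappa)$ consists of two elements $\pm z$. If $c$ is a nonseparating circle in which $T$ meets a wall, then $z\cdot c=\pm1$. If moreover $c$ is essential and all circles of $\partial T$ are trivial, then $\theta(z)=\pm1$.
\end{lemma}

\begin{proof}
Cap off $T$ to a torus in $\R^3$, whose first homology is $H_1(T)/H_1(\partial T)$. By Mayer--Vietoris and Alexander duality, this group has a basis $\alpha,\beta$ with $\alpha$ null-homologous in the bounded complementary region and $\beta$ null-homologous in the other one. Take push-offs outward. Then $Q(\alpha)=Q(\beta)=\lk(\alpha,\beta^+)=0$ and $\lk(\beta,\alpha^+)=\pm\alpha\cdot\beta=\pm1$. Hence $Q(a\alpha+b\beta)=\pm ab$, and $L(T)$ is $\{\pm(\alpha+\beta)\}$ or $\{\pm(\alpha-\beta)\}$.

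The circle $c$ can be pushed off inside its wall, so $Q(c)=0$. Being primitive, it equals $\pm\alpha$ or $\pm\beta$, and so $z\cdot c=\pm1$. Under the last hypothesis the bounded region can be taken inside $\A\times\R$. Then $\theta(\alpha)=0$, so $c=\pm\beta$ and $\theta(z)=\pm\theta(c)=\pm1$.
\end{proof}

The number $e(T)$ of essential boundary circles of a component $T$ is even, since $\theta(\partial T)=0$.

\begin{definition}
A \emph{state} of $\Sigma$ consists of a co-orientation, inward or outward, of each trivial boundary circle, and an element $z_T\in L(T)$ for each component $T$ of genus one. We require that every component $T$ satisfy
\begin{equation}\label{eq:state}
\#\mathrm{dots}(T)+\mathrm{genus}(T)+\#\{\text{outward circles of }T\}+\tfrac12e(T)=1 .
\end{equation}
The set of states is $\St(\Sigma)$. For a state $s$, put $\theta(s)=\sum_T\theta(z_T)$.
\end{definition}

By \eqref{eq:state}, a component of genus one has only trivial boundary circles, so $\theta(z_T)$ makes sense. An isotopy induces a bijection of states, which depends only on the isotopy class of the resulting homeomorphism of surfaces.

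A state co-orients every circle $c$ of a cut system. If $c$ separates its component $T$, we point it toward the side which contributes the $1$ in \eqref{eq:state}. If $c$ is nonseparating, we point it in the direction in which $z_T$ crosses it algebraically. A piece of $T\setminus\Gamma$ of genus one has the same homology modulo boundary as $T$, so it inherits $z_T$.

\begin{lemma}\label{lem:cut}
This rule is a bijection from $\St(\Sigma)$ to the set of states of $\Sigma\setminus\Gamma$ in which one copy of each $c\in\Gamma$ is inward and the other is outward. Cutting in several stages gives the same result as cutting all at once.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is connected, and fix the co-orientations of its trivial boundary circles. Consider the graph with a vertex for each piece and an edge for each circle of $\Gamma$. Let $b_1$ be its first Betti number. For a piece $T$, let $\sigma(T)\ge0$ be the left side of \eqref{eq:state}, not counting circles of $\Gamma$. Then condition \eqref{eq:state} for $\Sigma$ reads $b_1+\sum\sigma(T)=1$.

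A co-orientation of $\Gamma$ satisfies \eqref{eq:state} on all pieces exactly when each vertex $T$ has out-degree $1-\sigma(T)$. Summing over vertices shows that this forces $b_1+\sum\sigma(T)=1$. There are then two cases.

If the graph is a tree, one vertex has $\sigma=1$, and the only admissible orientation points toward it. If the graph has one cycle, all $\sigma$ vanish and there are two admissible orientations. They run around the cycle, and point toward it elsewhere. In this case $\Sigma$ has genus one, and the circles on the cycle are its nonseparating circles in $\Gamma$. They are homologous modulo the boundary, so by Lemma \ref{lem:torus} the two elements of $L(\Sigma)$ give the two orientations.

For the last statement, cut first along part of $\Gamma$. On a resulting piece of genus zero, the remaining co-orientations are forced by those on its boundary. On a piece of genus one, they are determined by the same class $z$ as in $\Sigma$.
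\end{proof}

\subsection{Weights}\label{sec:weights}
Let $\Xi$ be a power of $\q$ times a dotted cobordism between configurations of round essential circles. Call $\Xi$ \emph{regular} if, in $\BBN$,
\begin{equation}\label{eq:regular}
\Xi=\sum_{s\in\St(\Xi)}\q^{\,n+\theta(s)}\,(S^1\times d)
\end{equation}
for some $n\in\Z$, where $d$ is a diagram that pairs the boundary circles as the components of $\Xi$ do. When there are no states, this means $\Xi=0$. Otherwise $n$ is unique by \ref{Q3}, and we put $w(s)=n+\theta(s)$ and $d(s)=d$. Regularity is invariant under isotopy.

Let $\Gamma$ be a cut system for $\Xi$, and choose a point $p_c$ off the membrane on each $c\in\Gamma$. Shrink the necks, innermost first, to thin tubes near these points, and cut them using \ref{Q1}. This gives
\begin{equation}\label{eq:neck}
\Xi=\sum_\lambda\Xi_\lambda ,
\end{equation}
where $\lambda$ runs over the co-orientations of $\Gamma$. All the $\Xi_\lambda$ have the same underlying surface and the same power of $\q$. They differ only in the new dots: there is one near each $p_c$, on the disk capping the outward copy of $c$. By Lemma \ref{lem:cut}, $\St(\Xi)=\coprod_\lambda\St(\Xi_\lambda)$.

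\begin{lemma}\label{lem:neck}
If all $\Xi_\lambda$ are regular, then $\Xi$ is regular, and this bijection preserves weights and diagrams.
\end{lemma}

\begin{proof}
If there are no states, every term of \eqref{eq:neck} vanishes. Otherwise, let $\lambda(s)$ be the co-orientation induced by $s\in\St(\Xi)$, and let $w'(s)$ be the weight of the corresponding state of $\Xi_{\lambda(s)}$. The two essential boundary circles of a component lie on the same piece, since $e$ is even, so cutting does not change the diagram. It remains to prove that $w'(s)-\theta(s)$ is independent of $s$.

Let $s^-$ be obtained from $s$ by replacing one $z_T$ with $-z_T$. We must show that $w'(s)-w'(s^-)=2\theta(z_T)$. If all circles of $\Gamma$ on $T$ separate, then $\lambda(s)=\lambda(s^-)$ and $z_T$ is carried by a piece. The claim follows from regularity of $\Xi_{\lambda(s)}$.

Otherwise the graph of $T$ has a cycle. To pass from $\Xi_{\lambda(s^-)}$ to $\Xi_{\lambda(s)}$, we slide the dot on each piece of the cycle from the circle where $z_T$ enters to the circle where it leaves. These paths join up at the points $p_c$ to a loop $\gamma$ in $T$. For a circle $c$ on the cycle we have $\gamma\cdot c=z_T\cdot c$, so $\gamma-z_T$ is a multiple of $c$. Since $c$ is trivial, $\theta(\gamma)=\theta(z_T)$. By \ref{Q2}, $\Xi_{\lambda(s)}=\q^{2\theta(z_T)}\Xi_{\lambda(s^-)}$, and the claim follows.
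\end{proof}

Now let $\Sigma\colon C\to C'$ be any dotted annular cobordism. Label a trivial circle of $C$ or $C'$ by $w_+$ if it is co-oriented upward, and by $w_-$ otherwise. A state of $\Sigma$ then has a source $x\in\Lambda(C)$ and a target $y\in\Lambda(C')$. The maps $\iota_x,\pi_y$ attach dotted disks exactly to the outward circles. Hence the states with source $x$ and target $y$ are the states of $\pi_y\Sigma\iota_x$.

\begin{proposition}\label{prop:Z}
Every $\pi_y\Sigma\iota_x$ is regular. Thus $\St(\Sigma)$ is a $1$-morphism $Z(\Sigma)$ of $\T$ from $Z(C):=(e(C))_{x\in\Lambda(C)}$ to $Z(C')$, whose linearization is the matrix of $\Sigma$. Moreover:
\begin{enumerate}
\item Cutting gives associative and unital isomorphisms $Z(\Sigma'\Sigma)\cong Z(\Sigma')\circ Z(\Sigma)$.
\item If $\Sigma$ is isotopic to $\Sigma'$ and $\Sigma=\q^m\Sigma'$ in $\BBN$, the isotopy induces a $2$-morphism $Z(\Sigma)\cong\q^mZ(\Sigma')$.
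\item Given disjoint boxes that miss the membrane, $w(s)$ and $d(s)$ depend only on the part of $\Sigma$ outside the boxes and on the restriction of $s$ to that part.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $\Sigma$ is elementary: the trace of an isotopy, a dot, a birth, a death or a saddle. Then $\pi_y\Sigma\iota_x$ consists of spheres and essential annuli. By \ref{Q1} and \ref{Q2} it vanishes unless each sphere has one dot and no annulus has any, which is condition \eqref{eq:state}. In that case there is one state. After removing the spheres, the surface is isotopic to $S^1\times d$ with $d$ an identity, a cup or a cap; see \cite[Sections 2.3 and 2.4]{AKW}. So it is regular.

Next let $\Xi,\Xi'$ be regular and composable. Write $\nu(T)$ for the left side of \eqref{eq:state} minus $1$. This quantity is additive under gluing along essential circles, and it is nonnegative when $e(T)>0$. A glued component therefore satisfies \eqref{eq:state} exactly when all its constituents are undotted annuli. It is then an annulus or a torus, and the tori correspond to the loops of $d'\circ d$. For each of these tori, $z_T\mapsto\theta(z_T)$ is a bijection $L(T)\to\{\pm1\}$ by Lemma \ref{lem:torus}. Hence the states of $\Xi'\Xi$ are the triples $(s',s,\epsilon)$. Multiplying the two formulas \eqref{eq:regular} shows that $\Xi'\Xi$ is regular, with weights $w(s')+w(s)+\sum\epsilon$.

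Suppose now that the first assertion holds for $\Sigma$ and $\Sigma'$. Cut $\pi_{x'}\Sigma'\Sigma\iota_x$ along the trivial circles of the middle level. Neck cutting writes the identity of the middle configuration as $\sum_y\q^{m_y}\iota_y\pi_y$, and composing with $\pi_y$ and $\iota_y$ shows that $m_y=0$. The terms of \eqref{eq:neck} are thus $(\pi_{x'}\Sigma'\iota_y)(\pi_y\Sigma\iota_x)$, which are regular by the previous paragraph. Lemma \ref{lem:neck} gives the first assertion for $\Sigma'\Sigma$, and the isomorphism in (1). Every cobordism is isotopic to a composite of elementary ones, so this proves the first assertion in general.

For a triple composite, both bracketings give the same states on the three layers, because cutting can be done in stages. Both assign the sign $\theta(z_T)$ to the loop arising from a component $T$. This proves associativity. A product cobordism has one state for each labeling, of weight zero, which gives unitality.

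Statement (2) follows from the uniqueness of $n$ in \eqref{eq:regular}. For (3), apply Lemma \ref{lem:neck} to the boundaries of the boxes. Each $\Xi_\lambda$ is the union of the capped-off outer part and closed surfaces inside the boxes. On the latter $\theta$ vanishes, and by \ref{Q1} they evaluate to their number of states. So they affect neither weights nor diagrams.
\end{proof}

\subsection{Gluing}\label{sec:gluing}
Let $B\subset\A\setminus\mu$ be a disk with an even number of marked boundary points.

\begin{definition}
The objects of $\Lc(B)$ are finite formal sums of flat tangles $a\{j\}$ in $B$, with grading shifts $j\in\Z$. A $1$-morphism is a matrix whose entries are finite families of dotted cobordisms, of degree zero after accounting for the shifts. The set of states of a family is the disjoint union of those of its members. A $2$-morphism is an entrywise bijection of states preserving the co-orientations of the boundary circles. We also put $\Lc(\A)=\T$.
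\end{definition}

Composition of $1$-morphisms is by stacking. To compose $2$-morphisms horizontally, suppose that $\Sigma$ meets boxes with disjoint interiors in surfaces $\Sigma_1,\dots,\Sigma_k$. Shrink the boxes slightly, and let $\Sigma^{\rm out}$ be the part of $\Sigma$ outside them. By Lemma \ref{lem:cut},
\begin{equation}\label{eq:subst}
\St(\Sigma)=\St(\Sigma^{\rm out})\times_{\{\text{co-orientations of the }\partial\Sigma_i\}}\prod_i\St(\Sigma_i).
\end{equation}
The same formula holds for families. Hence $2$-morphisms inside the boxes induce bijections of the states of the whole surface. We call this \emph{substitution}. It is functorial, it commutes with isotopies that carry the boxes along, and it is transitive for nested boxes by Lemma \ref{lem:cut}.

Horizontal composition is substitution in two stacked boxes. Associators and unitors are induced by reparametrizing the height, and are natural by the properties just listed. The reparametrizations form a convex set, so any two of them between the same surfaces induce the same bijection. This gives the pentagon and triangle identities.

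Each co-orientation of the boundary circles is the unique state of a union of dotted and undotted disks. Hence $\Lc(B)$ is based. Neck cutting expresses a cobordism as the sum, over its states, of these unions of disks. Therefore $h\Lc(B)$ is Bar-Natan's category of flat tangles and dotted cobordisms of degree zero \cite[Section 11.2]{BN}.

Let $R$ be $\A$ or a disk in $\A\setminus\mu$. Let $B_1,\dots,B_k\subset R\setminus\mu$ be disjoint disks, and let $O$ be a flat tangle in their complement in $R$, transverse to $\mu$.

\begin{proposition}\label{prop:glue}
Filling in the disks defines a functor
\[
G_O\colon\Lc(B_1)\times\dots\times\Lc(B_k)\to\Lc(R)
\]
which preserves sums in each variable. These functors are associative with respect to nesting of disks.
\end{proposition}

\begin{proof}
Send cobordisms $\Sigma_i$ to $(O\times I)\cup\bigcup\Sigma_i$, and then apply $Z$ if $R=\A$. On $2$-morphisms use substitution. When $R=\A$, this preserves weights and diagrams by Proposition \ref{prop:Z}(3).

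Filling in commutes with stacking of surfaces. For $R=\A$ the composition isomorphisms are those of Proposition \ref{prop:Z}(1). They commute with substitution, since one may cut along the middle level and along the boxes in either order. Reparametrizations of the height preserve the membrane, so they preserve weights by \ref{Q2} and Proposition \ref{prop:Z}(2). The coherence conditions now follow from Proposition \ref{prop:Z}(1). Finally, filling in nested disks in stages produces the same surfaces, and the same bijections by transitivity of substitution.
\end{proof}

By \eqref{eq:state}, a state of an annular cobordism changes $\#w_+-\#w_-$ by the degree of the cobordism. So the functors to $\T$ constructed here split as sums over the quantum degree. We suppress this grading.

\subsection{The functor of a link diagram}
Diagrams are assumed transverse to the seam, with no crossing on it. Let $D$ be an oriented diagram in $R$ with $n$ crossings, $n_-$ of them negative. Surround the crossings by small disks $B_i$, and let $O$ be the rest of $D$. The saddle at the $i$-th crossing, with Bar-Natan's grading shifts, is a functor $\two\to\Lc(B_i)$. Composing their product with $G_O$ gives
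\[
F_D\colon\two^n\to\Lc(R).
\]
The $2$-morphism of a square face is induced by exchanging the heights of two saddles. Put
\[
\Pc(D)=\Sigma^{-n_-}|F_D|\in\Mod(\Lc(R)).
\]

A weighted correspondence $A$ from $X$ to $Y$ has a \emph{reduction modulo $r$}. It is the correspondence $G_r\times A$ from $G_r\times Y$ to $G_r\times X$ in which $(g,a)$ joins $(g+w(a),y)$ to $(g,x)$, where $x$ and $y$ are the source and target of $a$.

\begin{proposition}\label{prop:compare}
For one of the two signs $\kappa$, the following holds for every annular link diagram $D$ and every $2\le r<\infty$. The reduction modulo $r$ of $\Vc\circ F_D$ is naturally isomorphic to the quantum annular Burnside functor of \cite[Section 4]{AKW}.
\end{proposition}

\begin{proof}
By \cite[Lemma 3.1]{AKW} it suffices to compare vertices, edges and square faces. The vertex sets are the same. On edges, both functors linearize to the saddle maps, whose matrix entries are zero or powers of $\q$ \cite[Lemma 2.17]{AKW}. So the edge correspondences are uniquely isomorphic.

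The bijection on a face is forced unless the two saddles form a component $T$ of genus one, that is, a ladybug configuration. If $T$ has essential boundary, there are no states. Suppose that $\partial T$ is trivial and $T$ contains an essential circle of an intermediate resolution. The two elements to be matched then have weights differing by $2$, so our bijection is the one forced by the weights. This is the bijection used in \cite{AKW} for $r>2$. By \cite[Corollary 2.21]{AKW} it is also the left ladybug matching, which is used there for $r=2$.

In the remaining case all circles involved are trivial, and \cite{AKW} uses the left ladybug matching. In the notation of Lemma \ref{lem:torus}, the circles of one intermediate resolution represent $\pm\alpha$ and those of the other represent $\pm\beta$. Changing $\kappa$ exchanges $\alpha+\beta$ with $\alpha-\beta$, so it exchanges the two possible bijections. Any two ladybug configurations are isotopic in $S^2$ \cite[Section 5.4]{LS}. Such an isotopy preserves the left matching, and it preserves $Q$, which can be computed in $S^2\times I\subset S^3$. Hence a single value of $\kappa$ gives the left matching on all such faces.
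\end{proof}

We fix this value of $\kappa$.

\section{From Burnside Functors to Module Spectra}

In this section we construct $\UU$ and prove the first two parts of Theorem \ref{thm:main} for a fixed diagram.

\subsection{Box maps}
We first express the realization of \cite{LLS1,AKW} as a functor on all of $\B$. Let $\Bx_k$ be the following topological category. Its objects are finite sets. A morphism $Y\to X$ assigns to each $y\in Y$ a finite set of disjoint little boxes in $[0,1]^k$, each labeled by an element of $X\times\Z$. Composition inserts boxes into boxes and adds the integer labels.

Forgetting the positions of the boxes gives a functor $\Bx_k\to\B^\op$. Spaces of ordered configurations of boxes are $(k-2)$-connected, so $\operatorname{colim}_k\Bx_k\simeq\B^\op$.

There is also a functor $Y\mapsto(\Z\times Y)_+\wedge S^k$ from $\Bx_k$ to based spaces. In the sphere indexed by $(n,y)$, it collapses the complement of the boxes and maps a box labeled $(x,w)$ onto the sphere indexed by $(n-w,x)$. These functors commute with suspension. They define a sum-preserving functor
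\[
\rho\colon\B^\op\to\Sp,\qquad\rho(X)=\Sigma^\infty_+(\Z\times X).
\]
Translation by $1\in\Z$ is the image of $\q^{-1}\id$, represented by full-size boxes. If $\q$ acts on $\pi_0\rho(X)$ by $\rho(\q\,\id)$, then $\pi_0\rho(X)=\Hom_\kk(\kk[X],\kk)$, naturally in $X$.

\subsection{The ring spectrum}
Put $\VV=\rho\circ\Vc\in\Mod(\T^\op)$. Its values are wedges of copies of $\Sph$, and $\pi_0\VV=V^\vee$.

\begin{definition}
Let $\UU_N$ be the opposite of the endomorphism $E_1$-ring of the restriction of $\VV$ to $\T_N^\op$, and let $\UU=\UU_\infty$.
\end{definition}

\begin{theorem}\label{thm:ring}
Taking the transpose of the action on $\pi_0\VV$ gives a ring isomorphism $\pi_0\UU_N\cong\Uh_N$. More generally,
\[
\pi_t\UU_N\cong\prod_{0\le a,b\le j\le N}(\kk\otimes\pi_t\Sph)\cdot F^{(b)}1_jE^{(a)} .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:ext}(1), Lemma \ref{lem:lift} applies and gives $\pi_t\UU_N=\Hom(V^\vee,V^\vee\otimes\pi_t\Sph)$. Each $V(m)$ is free of finite rank, so transposition identifies this group with $\Hom(V,V\otimes\pi_t\Sph)$ and reverses composition. Now use Proposition \ref{prop:ext}(2).
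\end{proof}

\subsection{The module of a link diagram}\label{sec:module}
An object of a stable $\infty$-category is a module over its endomorphism ring. So $\VV$ lifts to a functor from $\T^\op$ to the category $\mathrm{RMod}_\UU$ of right $\UU$-modules. Let $B\Z$ be the group $\Z$ viewed as a category with one object. Precomposing with
\[
\tau\colon\T\times B\Z\to\T,\qquad(A,n)\mapsto\q^{-n}A,
\]
gives a functor $\T^\op\to\Fun(B\Z,\mathrm{RMod}_\UU)$. For finite $r$, follow it by homotopy orbits for the subgroup $r\Z$. By \ref{M2}, the result extends to a colimit-preserving functor
\[
\Phi^r\colon\Mod(\T)\to\Fun(BG_r,\mathrm{RMod}_\UU).
\]

\begin{definition}
For an annular link diagram $D$, put $\X^r(D)=\Phi^r\Pc(D)$.
\end{definition}

This spectrum is built from finitely many free $G_r$-cells. For such spectra, morphisms in $\Fun(BG_r,\Sp)$ are the same as morphisms of naive $G_r$-spectra.

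\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
For large $k$, lift the cube $\Vc\circ F_D$ to a homotopy coherent diagram in $\Bx_k$. The group $\Z$ acts freely on the associated wedges of spheres away from the basepoint, so homotopy orbits are ordinary quotients. The quotient diagram by $r\Z$ is an equivariant spatial refinement, in the sense of \cite[Section 5.3]{AKW}, of the reduction modulo $r$ of $\Vc\circ F_D$. The realization in \cite[Section 5.4]{AKW} is its total cofiber. Proposition \ref{prop:compare} and \cite[Theorem 5.10]{AKW} now give (1) for $2\le r<\infty$. Since $\X^1(D)=\X^2(D)/G_2$, the case $r=1$ follows from \cite[Theorem 1.2]{AKW}.

At each vertex of the cube, homology is concentrated in degree zero. The cube of chain complexes and its endomorphisms are therefore determined by $H_0$. It follows that the chain complex of $\X^r(D)$ is the shifted total complex obtained by applying $V^\vee\otimes_\kk\kk_r$ to $F_D$. By Theorem \ref{thm:ring}, an element $u\in\Uh$ acts at each vertex by its transpose. Applying $\Hom_{\kk_r}(-,\kk_r)$ gives the cochain complex, with compact supports if $r=\infty$. By \ref{Q3} and Proposition \ref{prop:Z}, this is the quantum annular complex with its usual action.

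Finally, Theorem \ref{thm:ring} shows that $\q^{-1}\in\pi_0\UU$ is represented by the natural automorphism $\VV(\q^{-1}\id)$ coming from $\tau$. Since $\tau(\tau(A,n),n')=\tau(A,n+n')$, it acts on $\X^r(D)$, as an equivariant map, by the generator of $G_r$.
\end{proof}

\section{Maps Induced by Annular Link Cobordisms}

We construct the cobordism maps in $\Mod(\T)$. Applying $\Phi^r$ then makes them equivariant and $\UU$-linear, along with all homotopies between them.

By \ref{M2}, the functors $G_O$ extend to module categories, preserving colimits in each variable. The extensions are again associative, and they commute with linearization. A total cofiber can be computed one coordinate at a time, so
\begin{equation}\label{eq:local}
G_O(\Pc(T_1),\dots,\Pc(T_k))\simeq\Pc(O\cup T_1\cup\dots\cup T_k)
\end{equation}
for tangle diagrams $T_i\subset B_i$. These equivalences are compatible with nesting, up to the signs that come from reordering suspension coordinates.

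\subsection{Planar isotopies}
Let $h_t$ be an ambient isotopy of $R$ carrying $(O,B_i)$ to $(O',B_i')$, both as in Section \ref{sec:gluing}. Call $h$ \emph{adapted} if it is a concatenation of isotopies of two kinds: those during which all the disks miss the seam, and those that carry one disk straight across it. By shrinking the disks at intermediate times, any isotopy can be deformed rel endpoints to an adapted one.

\begin{lemma}\label{lem:isotopy}
An adapted isotopy induces a natural equivalence $\eta_h\colon G_O\simeq G_{O'}\circ h_1$. Its component at $(a_i\{j_i\})$ is the trace of $O\cup\bigcup a_i$ under $h$, multiplied when $R=\A$ by a power of $\q$.
\end{lemma}

\begin{proof}
Write $S_a$ for this trace. Given cobordisms $\Sigma_i\colon a_i\{j_i\}\to b_i\{j_i'\}$, slide their boxes upward along the tubes swept out by the $B_i$. This is an isotopy from $S_b\circ G_O(\Sigma_i)$ to $G_{O'}(h_1\Sigma_i)\circ S_a$. The induced bijections of states commute with substitution. They are compatible with composition, since the possible heights of the boxes form a convex set. When $R$ is a disk, this defines $\eta_h$.

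Let $R=\A$, and let $n_i$ be the signed number of times that $B_i$ crosses the seam. We have $\deg\Sigma_i=j_i-j_i'$. By \ref{Q2}, with the appropriate sign convention for $n_i$,
\[
S_b\circ G_O(\Sigma_i)=\q^{\sum n_i(j_i-j_i')}\,G_{O'}(h_1\Sigma_i)\circ S_a .
\]
Take the component of $\eta_h$ to be $\q^{\sum n_ij_i}Z(S_a)$. The bijections then preserve weights, by Proposition \ref{prop:Z}(2). In both cases the components are invertible.
\end{proof}

For a planar isotopy $h$ from $D$ to $D'$, apply the lemma to small disks around the crossings. This gives $F_D\simeq F_{D'}$, and hence an equivalence $\varphi_h\colon\Pc(D')\to\Pc(D)$.

\begin{lemma}\label{lem:rigid}
Let $R=\A$, and let $S_u$ be the trace of the resolution $D_u$ under $h$. Up to isomorphism and an overall power of $\q$, there is only one natural equivalence $F_D\simeq F_{D'}$ with components of the form $\q^{m_u}Z(S_u)$. Consequently, up to a power of $\q$, the map $\varphi_h$ depends only on the homotopy class of the path of diagrams, and it respects concatenation.
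\end{lemma}

\begin{proof}
The morphism $Z(S_u)$ has exactly one element for each labeling. The morphism of a saddle is nonempty, and has at most one element for each pair of labelings. So along an edge $u\to v$, a naturality $2$-morphism exists for only one value of $m_v-m_u$, and it is then unique. Deforming or concatenating paths changes the traces by isotopy or stacking. By Proposition \ref{prop:Z}, this preserves the form of the components.
\end{proof}

\subsection{Local moves}
For oriented tangle diagrams $T_0,T_1$ in a disk $B$ with the same boundary, let $\overline{T_0}\cup T_1$ be the link obtained by gluing the reversed mirror image of $T_0$ to $T_1$. Write $[[T]]$ for Bar-Natan's complex.

\begin{lemma}\label{lem:unlink}
If $\overline{T_0}\cup T_1$ is an unlink, then in every quantum degree linearization is a bijection from homotopy classes of maps $\Pc(T_1)\to\Pc(T_0)$ to homotopy classes of chain maps $[[T_0]]\to[[T_1]]$.
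\end{lemma}

\begin{proof}
The group of dotted cobordisms from $a$ to $b$ is the Khovanov group of the circles $\overline a\cup b$, and composition with a saddle is the corresponding saddle map. Thus $\Hom^\bullet([[T_0]],[[T_1]])$ is the Khovanov complex of $\overline{T_0}\cup T_1$, with a shift in the quantum degree only. For an unlink its cohomology lies in degree zero, and Lemma \ref{lem:hur} applies.
\end{proof}

The hypothesis holds when $T_0,T_1$ are the two sides of a Reidemeister move, a birth, a death or a saddle. Let $\psi\colon\Pc(T_1)\to\Pc(T_0)$ be the unique lift of the chain map assigned to the move in \cite{BN}. Suppose that the move is performed on a diagram in $R$, inside a disk $B$ that misses the seam. Using \eqref{eq:local}, we assign to it the map
\[
G_O(\psi,\id,\dots,\id),
\]
where the remaining variables are the crossings outside $B$.

\subsection{Functoriality}
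A generic cobordism is presented by a movie whose steps are planar isotopies and the local moves just listed. We use the theorem of Carter and Saito \cite{CS}; see also \cite[Section 8]{BN} and \cite{LLS3}. Its proof is local in the projection surface, so it applies to $\A$. It says that two movies of isotopic cobordisms are related by the following operations:
\begin{enumerate}[label=(\alph*)]
\item deforming, subdividing or concatenating planar isotopies;
\item interchanging a planar isotopy with a local move, whose disk is carried along;
\item interchanging two local moves in disjoint disks;
\item enlarging the disk of a local move, or performing one of the fifteen movie moves in a disk.
\end{enumerate}
We also use Bar-Natan's theorem that isotopic tangle cobordisms induce the same chain map up to homotopy and sign \cite[Theorems 4 and 5]{BN}.

\begin{proof}[Proof of Theorem \ref{thm:functor} and Theorem \ref{thm:main}(3)]
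We work in the homotopy category of $\Mod(\T)$, modulo factors $\pm\q^m$. Assign to a movie the composite of the maps of its steps. Invariance under (a) is Lemma \ref{lem:rigid}.

Consider (b), for a disk $B$ that misses the seam before and after the isotopy $h$. Make $h$ adapted to $B$ and to the disks around the other crossings. By \ref{M2}, $\eta_h$ extends to a natural equivalence of functors on module categories. Its components at the diagrams before and after the move are the maps $\varphi_h$, by Lemma \ref{lem:rigid}. By Lemma \ref{lem:unlink}, $h_1$ carries the lift $\psi$ to the corresponding lift in $h_1(B)$. Naturality of $\eta_h$ with respect to $\psi$ is now the required identity.

For a local move whose disk meets the seam, define its map by conjugating with an isotopy that takes the disk off the seam. What we have just proved shows that this is independent of the isotopy and that (b) holds in general. We may therefore assume that the disks in (c) and (d) miss the seam. Invariance under (c) holds because $G_O$ is a functor of several variables.

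For (d), let $B'$ be a disk supporting the operation, and let $T_0,T_1\subset B'$ be the initial and final tangles. The two movies define two maps $\Pc(T_1)\to\Pc(T_0)$ in $\Mod(\Lc(B'))$. By associativity of gluing and Lemma \ref{lem:rigid}, gluing them into $\A$ gives the maps of the two annular movies. Their linearizations agree up to sign by Bar-Natan's theorem. By Lemma \ref{lem:unlink}, it is enough to check that $\overline{T_0}\cup T_1$ is an unlink.

When a disk is enlarged, $T_0$ and $T_1$ are still the two sides of a local move. For the movie moves we use the numbering of \cite{BN}. In moves 1--10, $T_0$ and $T_1$ are isotopic tangles made of unknotted arcs at different heights, and the double of such a tangle is an unlink. In moves 11--13 the link is a knot with at most one crossing. In moves 14 and 15 it consists of two unknots at different heights. This proves invariance under (d).

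The maps respect composition by construction. Applying $\Phi^r$ gives $\varphi_W$. On cochains, a local move induces Bar-Natan's chain map, and a planar isotopy induces the trace maps, corrected by powers of $\q$ when a crossing passes the seam. These are the maps $W_\bullet$ of \cite[Appendix A]{AKW}, which agree with $W_*$ up to a power of $\q$ by \cite[Lemma A.1]{AKW}. This proves Theorem \ref{thm:functor}.

An isotopy of links gives an invertible cobordism, and hence an equivalence of modules. Changing the isotopies chosen in Section \ref{sec:BPW} multiplies each $\iota_x$ by a power of $\q$, which replaces $F_D$ by an isomorphic functor. This proves Theorem \ref{thm:main}(3).
\end{proof}

\section{Consequences of the Action}

The functor $\Vc$ is the direct sum of its parts of fixed weight $\#v_+-\#v_-$. By Theorem \ref{thm:ring}, $1_k\in\pi_0\UU$ is represented by the projection to weight $k$. It therefore acts on $\X^r(L)$ as the projection to annular degree $k$. The action of $\UU$ preserves the quantum degree, since $F_D$ splits over it.

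\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) Put $H=\sum_kk\,1_k\in\Uh$. In $\Uh$ we have $[H,E]=2E$, $[H,F]=-2F$ and $[E,F]1_k=[k]1_k$. On $\X^1(L)=\X_\A(L)$ the element $\q$ acts as the identity, so $[k]$ acts as $k$. Only finitely many annular degrees occur, and hence $[E,F]$ acts as $H$.

(2) Lusztig's symmetries $T'_{i,1}$ and $T''_{i,-1}$ are mutually inverse operators on integrable modules, and they exchange the weights $k$ and $-k$. On each weight space they are given by locally finite $\kk$-linear combinations of products of divided powers \cite[Section 5.2]{Lu}. They define a unit $u\in\Uh$ with $u1_k=1_{-k}u$. The action of $u$ is the required equivalence.

(3) Every resolution of the diagram has at most $N$ essential circles. So $F_D$ takes values in $\T_N$, and $\UU$ acts through $\UU_N$. On the irreducible module of highest weight $n\ge k+2$ over $\mathbb{Q}(\q)$, the operator $EF$ acts in weight $k+2$ by $[\frac{n+k+2}2][\frac{n-k}2]$. The modules $V(m)$ are free over $\kk$ and semisimple over $\mathbb{Q}(\q)$, so
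\[
\prod_{1\le a,b\le N}\bigl(EF-[a][b]\bigr)\,1_{k+2}=0\quad\text{in }\Uh_N=\pi_0\UU_N .
\]
The constant term of this polynomial in $EF$ becomes a unit when $[N]!$ is inverted. Thus $EF$ becomes a self-equivalence of $\X^{r;j,k+2}(L)$. It factors through $\X^{r;j,k}(L)$, which proves the claim.
\end{proof}

\end{document}
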